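\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\let\pa=\partial
\let\e=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\no}{\noindent}
\newcommand{\eproof}{\hfill$\square$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\bf Validity of the Prandtl expansion in Sobolev spaces for the Navier-Stokes equations with the Navier friction boundary condition}
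\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations in a periodic half plane, with viscosity $\e^2$ and the friction law $\e^\gamma\pa_yu^\e=\beta u^\e$ on the wall. For all $\beta>0$, all $\gamma\in(0,1]$ and all Sobolev data whose slip velocity does not vanish, we justify the boundary layer expansion in $L^\infty$ with error $O(\e)$, on a time interval independent of $\e$. No analyticity, Gevrey regularity, symmetry or smallness of the data is assumed. For $\gamma=1$ the layer has size one and solves the nonlinear Prandtl equation with the Robin condition. For $\gamma<1$ the expansion holds as long as the layer remains strictly concave. The main tool is a space-time trace estimate for the slip velocity, which rules out Tollmien-Schlichting growth while the layer is thin compared with the slip length.
\end{abstract}

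\section{Introduction}

This paper deals with the Navier-Stokes equations in $\Omega=\T\times\R_+$,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\bu^\e+\bu^\e\cdot\nabla\bu^\e+\nabla p^\e=\e^2\Delta\bu^\e,\qquad {\rm div}\,\bu^\e=0,\\
&\bu^\e|_{t=0}=\bu_0=(u_0,v_0),
\end{aligned}\right.
\end{equation}
where the velocity $\bu^\e=(u^\e,v^\e)$ obeys the Navier friction boundary condition
\begin{equation}\label{BC}
v^\e=0,\qquad \e\,\pa_yu^\e=b\,u^\e\qquad\text{on } y=0 .
\end{equation}
The slip length is $\e/b$. The main case is $b=\beta\e^{1-\gamma}$ with $\beta>0$ fixed, that is, $\e^\gamma\pa_yu^\e=\beta u^\e$. The datum $\bu_0$ does not depend on $\e$, and there is no force.

Away from the wall, $\bu^\e$ should be close to the solution $\bu^e=(u^e,v^e)$ of the Euler equations
\begin{equation}\label{E}
\pa_t\bu^e+\bu^e\cdot\nabla\bu^e+\nabla p^e=0,\quad {\rm div}\,\bu^e=0,\quad v^e|_{y=0}=0,\quad \bu^e|_{t=0}=\bu_0 .
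\end{equation}
Let $U(t,x)=u^e(t,x,0)$ and $z=y/\e$. Boundary layer theory predicts that
\begin{equation}\label{expansion}
\bu^\e(t,x,y)=\bu^e(t,x,y)+\big(u^p(t,x,z),0\big)+O(\e),
\end{equation}
where $u^P=U+u^p$ solves the Prandtl equation with the Robin condition
\begin{equation}\label{P}
\left\{\begin{aligned}
&\pa_tu^P+u^P\pa_xu^P-\Big(\int_0^z\pa_xu^P\Big)\pa_zu^P-\pa_z^2u^P=\pa_tU+U\pa_xU,\\
&(\pa_zu^P-bu^P)|_{z=0}=0,\qquad u^p|_{z=\infty}=0,\qquad u^p|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
If $\gamma<1$, then $b\to0$ and $u^p\approx bu^l$, where
\begin{equation}\label{LP}
\pa_tu^l+\pa_x(Uu^l)-z\,\pa_xU\,\pa_zu^l=\pa_z^2u^l,\qquad \pa_zu^l|_{z=0}=U,\qquad u^l|_{t=0}=0 .
\end{equation}
These expansions were derived formally by Wang, Wang and Xin \cite{WWX}.

For $\gamma=0$ the vorticity stays bounded, and the limit is understood in Sobolev spaces \cite{CMR,Ke,IS,MR}. For the no-slip condition the picture is very different. The expansion holds for analytic data \cite{SC} and for data with no vorticity near the wall \cite{Ma}. It is unstable in Sobolev spaces around certain inflectional profiles \cite{Gr}. Concavity does not restore Sobolev stability, because concave layers carry Tollmien-Schlichting waves \cite{GGN,GN}. For concave layers, G\'erard-Varet, Maekawa and Masmoudi \cite{GMM1,GMM2} proved stability in the Gevrey class $\frac32$, which matches the growth of these waves. Sobolev results for layers of size one are known in other situations, such as steady flows \cite{GM} or flows stabilized by a magnetic field \cite{LXY}.

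For $\gamma>0$, Paddick \cite{Pa} proved convergence in $L^2$ when $\gamma<2$, and Nguyen \cite{Ng} reached $\gamma=2$ for analytic data. Demmel \cite{De} recently obtained strong convergence of the vorticity for rough data and small $\gamma$. These results do not describe the layer. The expansion \eqref{expansion} was justified by Tao, Wang and Zhang \cite{TWZ} for a short time, in the Gevrey class $\frac1\gamma$ when $\gamma<1$ and for analytic data when $\gamma=1$. In Sobolev spaces, Wu \cite{Wu} solved the Prandtl equation with the Robin condition for monotone data. Paddick \cite{Pa} and Quarisa and Rodrigo \cite{QR} proved that layers with a Rayleigh unstable profile are unstable for \eqref{NS}--\eqref{BC}.

Our aim is to justify \eqref{expansion} in Sobolev spaces for the whole range $0<\gamma\le1$. The only structural assumption is that $u_0(x,0)$ does not vanish, which is the classical condition of Oleinik on the outer flow. The case $\gamma=1$ seems to be the first justification of an unsteady nonlinear Prandtl layer of size one, for the Navier-Stokes equations with an impermeable wall, on an open set of data of finite regularity.

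\section{Error equation, functional spaces and main result}

\subsection{The error equation}

The layer starts with zero thickness, so we use self-similar variables. Set
$$
\ell=\e\sqrt t,\qquad \eta=b\sqrt t,\qquad \xi=\frac y\ell=\frac z{\sqrt t},\qquad D=t\pa_t .
$$
Thus $\eta$ is the thickness of the layer divided by the slip length. On functions of $(t,x,\xi)$, the derivative $D$ is taken at fixed $\xi$. We write
$$
\nabla_\ell=(\ell\pa_x,\pa_\xi),\qquad \Delta_\ell=\ell^2\pa_x^2+\pa_\xi^2,\qquad \{f,h\}=f_\xi h_x-f_xh_\xi,\qquad \{f,h\}_y=f_yh_x-f_xh_y .
$$
A velocity field is written $\bu=(\psi_y,-\psi_x)$, and its vorticity is $\omega={\rm curl}\,\bu=\pa_yu-\pa_xv=\Delta\psi$. All the parabolic operators below have the form
\begin{equation}\label{L}
\cL=D-\tfrac12\xi\pa_\xi-\Delta_\ell+t(A\pa_x+B\pa_\xi).
\end{equation}

Let $\bu^a$ be an approximate solution which satisfies \eqref{BC} exactly, and let
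$$
R=t(\pa_t+\bu^a\cdot\nabla-\e^2\Delta)\omega^a .
$$
Denote by $\cL^a$ the operator \eqref{L} with $A=u^a$ and $B=v^a/\ell$. If $\bu$ solves the Navier-Stokes equations with \eqref{BC}, we put $w=\omega-\omega^a$ and $\bu-\bu^a=\ell(\phi_\xi,-\ell\phi_x)$. Then
\begin{equation}\label{err}
\left\{\begin{aligned}
&\cL^aw+t\ell\{\phi,\omega^a+w\}=-R,\qquad \Delta_\ell\phi=w,\\
&\phi|_{\xi=0}=0,\qquad w|_{\xi=0}=\eta\,\phi_\xi|_{\xi=0}.
\end{aligned}\right.
\end{equation}

\subsection{The functional spaces}

Let $\jp y=(1+y^2)^{1/2}$. The space $\mathcal V^s$ consists of the divergence free fields $\bu_0\in L^2(\Omega)$ with $v_0|_{y=0}=0$ and
$$
\|\bu_0\|_{\mathcal V^s}=\|\jp y\,{\rm curl}\,\bu_0\|_{H^s(\Omega)}<\infty .
$$
For such data with $s\ge3$, the Euler solution is global and stays in $\mathcal V^s$. The problem \eqref{NS}--\eqref{BC} has a unique global solution of finite energy, which depends continuously on $\bu_0\in L^2$.

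We write $\|\cdot\|$ for the norm of $L^2(dx\,d\xi)$, and $\|w\|_G=\|G^{-1/2}w\|$ for a weight $G>0$. For $\ell\ge0$, let $\phi=\cK_\ell w$ be the solution of $\Delta_\ell\phi=w$ with $\phi|_{\xi=0}=0$ and $\nabla_\ell\phi\in L^2$. The operator $\cK_\ell$ is symmetric and commutes with $\pa_x$. Integration by parts and Hardy's inequality give
\begin{equation}\label{ell}
\|\nabla_\ell\phi\|\le2\|\xi w\|,\qquad \|\nabla_\ell^2\phi\|\le\|w\| .
\end{equation}

Let $X$ be the Euler flow along the wall: $\pa_tX=U(t,X)$ and $X(0,\sigma)=\sigma$. Define
\begin{equation}\label{flow}
J=\pa_\sigma X,\qquad \tau(t,\sigma)=\int_0^tJ^2dt',\qquad \kappa(t,X(t,\sigma))=\frac{tJ^2}\tau,\qquad q=\frac{\kappa(t,x)\,\xi^2}4 .
\end{equation}
For smooth data, $\kappa$ is smooth and positive up to $t=0$. We use three classes of profiles.
\begin{itemize}
\item $F(t,x,\xi)\in\cG$ if $|D^i\pa_x^j\pa_\xi^kF|\le C_{ijk\theta}\,e^{-\theta q}$ for all $i,j,k$ and all $\theta<1$.
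\item $d(t,x)\in\mathcal C$ if all the derivatives $D^i\pa_x^jd$ are bounded.
\item $\psi(t,x,y)\in\mathcal O$ if $D^i\nabla\psi$ and $\jp yD^i\Delta\psi$ are bounded in $H^k(\Omega)$ for all $i,k$.
\end{itemize}
These bounds are always understood to be uniform in $t>0$, in $\e$, in $b$ and in any regularization parameter.

\subsection{Main result}

Suppose that $u_0(x,0)>0$ on $\T$. The negative case reduces to this one by reflection. Define
\begin{equation}\label{Gamma}
\Gamma(t,\sigma)=u_0(\sigma,0)-\int_0^t\Big(\frac{\tau(t,\sigma)}{\tau(t,\sigma)-\tau(t',\sigma)}\Big)^{1/2}\pa_xp^e\big(t',X(t',\sigma),0\big)\,dt'
\end{equation}
and
$$
T_*=\sup\{T:\ \Gamma>0\text{ on }[0,T]\times\T\}.
$$
The integral in \eqref{Gamma} is $O(t)$, so $T_*>0$. This time depends only on the Euler flow. Section 5.1 shows that it is the first time at which the solution of \eqref{LP} fails to satisfy $\pa_z^2u^l<0$.

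\begin{Theorem}\label{main}
There is an absolute integer $s$ with the following property. Let $\bu_0\in\mathcal V^s$ satisfy $u_0(x,0)>0$ on $\T$, and let $0<T<T_*$. Then there are $\eta_0,C>0$ such that the following holds for every $b>0$, with $T_b=\min(T,\eta_0^2b^{-2})$.

{\rm(a)} The Prandtl problem \eqref{P} has a classical solution on $(0,T_b]$ with $\pa_zu^p>0$, $\pa_z^2u^p<0$ and
$$
C^{-1}b\sqrt t\le-u^p(t,x,0)\le Cb\sqrt t,\qquad |u^p-bu^l|\le Cb^2t .
$$

{\rm(b)} For $0<\e\le\min(1,b)$ and $0<t\le T_b$, the solution of \eqref{NS}--\eqref{BC} satisfies
\begin{align}
\big\|\bu^\e(t)-\bu^e(t)-\big(u^p(t,x,y/\e),0\big)\big\|_{L^2\cap L^\infty(\Omega)}&\le C\e\sqrt t,\label{main1}\\
\big\|\omega^\e(t)-\omega^e(t)-\e^{-1}\pa_zu^p(t,x,y/\e)\big\|_{L^\infty(\Omega)}&\le C.\label{main2}
\end{align}
The constants depend only on $T$, an upper bound for $\|\bu_0\|_{\mathcal V^s}$ and a positive lower bound for $\Gamma$ on $[0,T]\times\T$.
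\end{Theorem}

Taking $b=\beta\e^{1-\gamma}$ gives the following statement.

\begin{Corollary}
Let $\bu_0$ be as above and let $\beta>0$.

{\rm(a)} If $\gamma=1$, then \eqref{expansion} holds in $L^2\cap L^\infty$ on a time interval independent of $\e$. The layer $u^p$ is nonzero and independent of $\e$.

{\rm(b)} If $0<\gamma<1$, then for every $T<T_*$ and all small $\e$,
$$
\sup_{0\le t\le T}\big\|\bu^\e-\bu^e-\beta\e^{1-\gamma}\big(u^l(t,x,y/\e),0\big)\big\|_{L^\infty}\le C(\e^{2-2\gamma}+\e).
$$
\end{Corollary}

\begin{Remark}
The hypotheses define an open subset of $\mathcal V^s$. Nothing is assumed about the pressure gradient, the vorticity near the wall or a linearized spectrum. The datum does not satisfy the friction law, and the resulting initial layer is part of $u^p$. Since $T_*=\infty$ for shear flows, $T_*$ is arbitrarily large for data near a shear flow. We have not tried to optimize $s$.
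\end{Remark}

\begin{Remark}
The Gevrey theorem of \cite{TWZ} has no sign condition, so it is not contained in ours. For $\gamma>1$, Theorem \ref{main} only covers $t\le\eta_0^2\beta^{-2}\e^{2\gamma-2}$, and it says nothing about the no-slip problem. We expect Tollmien-Schlichting waves to return once $\eta$ is large, but we do not prove this.
\end{Remark}

\subsection{Proof of main result}

The dangerous part of \eqref{err} is $t\eta g\phi_x$, where $-g$ is the normalized curvature of the layer. This term loses a tangential derivative. When $g>0$ it cancels against $w/g$. The cancellation goes back to Rayleigh and Arnold, and is used in \cite{Gr,MW,GMM2}. From \cite{GMM2} we also take two ideas: adding a small positive floor to the weight, and separating a problem with zero wall vorticity from a boundary corrector.

The remaining difficulty is the boundary condition $w=\eta\phi_\xi$. At a tangential frequency $K$, measured in the units of the layer, the vorticity created at the wall feeds energy back at the rate $\eta K^{1/3}$. Gronwall's inequality would then require Gevrey regularity. The new observation is that the slip velocity $\phi_\xi|_{\xi=0}$ can be read off from the equation in a thin sublayer, because $g$ does not vanish on the wall. As a result, the dissipation controls the slip velocity in exactly the norm in which the feedback acts. The feedback is therefore absorbed when $\eta$ is small.

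We now prove Theorem \ref{main}, admitting the linear estimate (Proposition \ref{lin}), the approximate solution (Proposition \ref{app}) and the solvability of the Prandtl equation (Proposition \ref{pr}). We first take $\bu_0\in\bigcap_k\mathcal V^k$, and we keep this assumption in Sections 4 and 5. Note that $\ell\le\eta\le\eta_0\le1$.

\smallskip
{\bf Step 1. The layer.} Let $W$ and $\Phi=\cK_0W$ be given by Proposition \ref{pr}, and put $u^p=\eta\Phi_\xi$, so that $\pa_zu^p=bW$. Equation \eqref{W} is the $z$-derivative of \eqref{P}, and integration from $z=\infty$ recovers \eqref{P}. Since $g=-W_\xi\ge ce^{-6q/5}$ and $(W-W^l)/\eta\in\cG$, part (a) follows.

Take $\bu^a$ from Proposition \ref{app} with $N=4$. By \eqref{form},
\begin{equation}\label{oa}
\omega^a=\ell^{-1}\eta W+\omega^E+\widetilde W,\qquad \|\bu^a-\bu^e-(u^p,0)\|_{L^2\cap L^\infty}\le C\ell,
\end{equation}
where $\widetilde W\in\cG$ and $\jp y\omega^E(t,x,y)$ is bounded in every $H^k$.

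\smallskip
{\bf Step 2. The weight.} Let
$$
G=g+\ell^2\jp{\ell\xi}^{-2}.
$$
We check that $\cL^a$ and $G$ satisfy the assumptions (A1)--(A3) of Section 3. Assumption (A1) is clear. By \eqref{form}, $A_\xi/\eta$ equals $W$ plus $\e/b$ times a function with bounded derivatives on $\xi\le2$. Since $\e\le b$, this gives (A2).

For (A3), note that
$$
c\,\ell\jp\xi^{-1}e^{-3q/5}\le2\sqrt g\,\ell\jp{\ell\xi}^{-1}\le G\le C\jp\xi^{-2}.
$$
The coefficients $A,B$ of $\cL^a$ differ by $O(\ell\jp\xi^2)$ from those of the Prandtl operator $\cL^p$ in \eqref{W}. Hence
$$
|\cL^ag-\cL^pg|\le C(t+\ell)\,\ell\,e^{-4q/5}\le C\sqrt t\,G .
$$
Moreover $\cL^pg\ge(\frac12-Ct)g$ by Proposition \ref{pr}. A direct computation in the variable $y$ gives $\cL^a(\ell^2\jp y^{-2})\ge(1-Ct)\ell^2\jp y^{-2}$. Adding these inequalities proves (A3).

\smallskip
{\bf Step 3. The error.} Fix $t_0\in(0,T_b)$, and let $\bu$ solve the Navier-Stokes equations with \eqref{BC} and $\bu(t_0)=\bu^a(t_0)$. This datum satisfies \eqref{BC}. By the standard two-dimensional theory at fixed $\e$ (see \cite{CMR,Ke}), $\bu$ is continuous in $H^2$ and smooth for $t>t_0$. Its vorticity is bounded, and the weight $\jp y$ is propagated.

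Let $[t_0,t_1]$ be the maximal subinterval of $[t_0,T_b]$ on which
\begin{equation}\label{boot}
\|\bu-\bu^a\|_{L^\infty}\le\ell .
\end{equation}
By \eqref{oa}, equation \eqref{err} has the form \eqref{lineq} with $P=1$, $d=0$, $f=-R$ and
$$
f_0=\eta(G-g)\phi_x-\eta\phi_\xi W_x-\ell\{\phi,\omega^E+\widetilde W\},\qquad \mathbf f=-\ell^{-1}w\,(\bu-\bu^a).
$$
Each term of $f_0$ is a component of $\nabla_\ell\phi$ times a function bounded by $C(e^{-3q/5}+\ell\jp y^{-1})\le C\sqrt G$. So \eqref{ell} and \eqref{boot} give $\|f_0\|_G+\|\mathbf f\|_G\le C\|w\|_G$. By \eqref{res}, $\|R\|_G\le C\ell^4$. Proposition \ref{lin} and Gronwall's inequality now yield $\|w\|_G\le C\ell^4$, and hence
\begin{equation}\label{L2}
\|\bu-\bu^a\|_{L^2(\Omega)}=\ell^{3/2}\|\nabla_\ell\phi\|\le C\ell^{11/2}.
\end{equation}

On the wall $|\omega|=b\e^{-1}|u|\le Cb\e^{-1}$, and $|\omega^a|\le Cb\e^{-1}$ everywhere. The maximum principle for $\omega$ gives $\|w\|_{L^\infty}\le Cb\e^{-1}\le C\ell^{-1}$. Every divergence free field $\mathbf v$ tangent to the wall satisfies
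$$
\|\mathbf v\|_{L^\infty}\le C\|\mathbf v\|_{L^2}^{1/2}\|{\rm curl}\,\mathbf v\|_{L^\infty}^{1/2}+C\|\mathbf v\|_{L^2}.
$$
Therefore
\begin{equation}\label{Linf}
\|\bu-\bu^a\|_{L^\infty}\le C\ell^{9/4}.
\end{equation}
For small $\eta_0$ this improves \eqref{boot}, so $t_1=T_b$.

Next, in the variables $(t,x,y)$,
$$
(\pa_t+\bu\cdot\nabla-\e^2\Delta)w=-R/t-(\bu-\bu^a)\cdot\nabla\omega^a .
$$
Here $|R|\le C\ell^4$ and $|\nabla\omega^a|\le C\ell^{-2}$, while $|w|\le\ell^{-1}|\bu-\bu^a|$ on the wall. The maximum principle and \eqref{Linf} give $\|w\|_{L^\infty}\le C$.

\smallskip
{\bf Step 4. Passage to the limit.} No constant depends on $t_0$, and $\bu^a(t_0)\to\bu_0$ in $L^2$ as $t_0\to0$. For fixed $\e$, it follows that $\bu(t)\to\bu^\e(t)$ in $L^2$. The bounds of Step 3 pass to the limit, and with \eqref{oa} they give \eqref{main1} and \eqref{main2}.

Only finitely many seminorms of the profiles have been used. In Sections 4 and 5, each seminorm is bounded in terms of $T$, $\min\Gamma$ and $\|\bu_0\|_{\mathcal V^k}$, where $k$ depends only on that seminorm. This determines an absolute $s$.

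Finally, approximate a given $\bu_0\in\mathcal V^s$ in $\mathcal V^s$ by smooth data. The functions $\Gamma$ converge uniformly, so $\eta_0$ and $C$ can be fixed. For each $b$, a subsequence of the profiles $W$ converges in $C^2_{\rm loc}$, with uniform Gaussian bounds. For each $\e$, the Euler and Navier-Stokes solutions converge in $L^2$. All the assertions pass to the limit. \eproof

\section{Vorticity estimate in Sobolev space}

In this section $\e\in[0,1]$, $b\ge0$, $0<t_0<t_1\le M$ and $\ell\le1$. The value $\e=0$ is allowed, so the result also applies to the Prandtl equation. Let $\cL$ be as in \eqref{L}, and let $A,B,G$ be smooth functions with the following properties.
\begin{itemize}
\item[(A1)] $A_x+B_\xi=0$, $|A|\le M$ and $|B|\le M\xi$.
\item[(A2)] For $\xi\le2$ we have $A=A_0(t,x)+\eta\xi A_1$. On this set, the derivatives of $A_0,A_1,G,1/G$ with respect to $(D,\pa_x,\pa_\xi)$ of order at most $4$ are bounded by $M$.
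\item[(A3)] $0<G\le M\jp\xi^{-2}$ and $\cL G\ge(\frac12-M\sqrt t)G$.
\end{itemize}
Let $P=P(t)$ be a Fourier multiplier in $x$ whose symbol is real, even and bounded by $1$. Consider the problem
\begin{equation}\label{lineq}
\left\{\begin{aligned}
&\cL w+t\eta G\phi_x=f+t(f_0+\nabla_\ell\cdot\mathbf f),\qquad \phi=P\cK_\ell w,\\
&w|_{\xi=0}=\eta\,\phi_\xi|_{\xi=0}+d .
\end{aligned}\right.
\end{equation}

\begin{Proposition}\label{lin}
There are $\eta_0,C>0$, depending only on $M$, such that the following holds if $b\sqrt{t_1}\le\eta_0$. Every smooth solution of \eqref{lineq} for which $\|w\|_G$ and $\|w_x\|_G$ are bounded satisfies, for $t_0\le t\le t_1$,
$$
\|w(t)\|_G^2\le C\Big(\|w(t_0)\|_G^2+\sup_{[t_0,t]}\big(\|f\|_G^2+\|d\|_{H^1(\T)}^2\big)+\int_{t_0}^t\big(\|f_0\|_G^2+\|\mathbf f\|_G^2\big)dt'\Big).
$$
\end{Proposition}

\no{\bf Proof.} We may assume that $t=t_1$.

\smallskip
{\bf Step 1. Reduction to one block of time.} Fix $t_*\in[t_0,t_1)$, and let $s=t/t_*\in[1,S_1]$ with $S_1=\min(16,t_1/t_*)$. Put
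$$
Y=\sqrt s\,\xi,\quad \mu=\ell(t_*),\quad \eta_*=\eta(t_*),\quad \Lambda=t_*\eta_*,\quad \varphi=s\phi,\quad \widetilde G=G/\sqrt s .
$$
Then $L=s^{-1}\cL$ is the operator $\pa_s+t_*A\pa_x+\widetilde B\pa_Y-\Delta_\mu$, where $\nabla_\mu=(\mu\pa_x,\pa_Y)$. Its drift is divergence free and $|\widetilde B|\le CY$. Problem \eqref{lineq} becomes
\begin{equation}\label{block}
Lw+\Lambda\widetilde G\varphi_x=r_0+\nabla_\mu\cdot\mathbf r,\qquad \varphi=P\cK_\mu w,\qquad h=\eta_*V+d,
\end{equation}
where
$$
h=w|_{Y=0},\qquad V=\varphi_Y|_{Y=0},\qquad r_0=s^{-1}f+t_*f_0,\qquad \mathbf r=t_*\sqrt s\,\mathbf f .
$$
Assumption (A3) gives $L\widetilde G\ge-c_*\widetilde G$ with $c_*=M\sqrt{t_*}$. Define
$$
\|w\|_*^2=\int\frac{w^2}{\widetilde G}\,dx\,dY=s\|w\|_G^2,\qquad
\cF=\Big(\int_1^{S_1}\big(\|r_0\|_*^2+\|\mathbf r\|_*^2\big)ds\Big)^{1/2}+\sup_s\|d\|_{H^1}.
$$
We shall prove that
\begin{equation}\label{goal}
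\sup_{[1,S_1]}\|w\|_*\le2e^{8c_*}\|w(1)\|_*+C\cF .
\end{equation}
On a full block this gives $\|w(16t_*)\|_G\le\frac12e^{8c_*}\|w(t_*)\|_G+C\cF$. The sum of the numbers $c_*$ over the blocks $t_*=16^kt_0$ is bounded in terms of $M$. So iteration of \eqref{goal} proves the proposition.

Introduce the coordinate $\sigma$ moving with the wall velocity: $\pa_sx=t_*A_0$, with $x=\sigma$ at $s=1$. The Jacobian $j=\pa_\sigma x$ and its inverse are bounded in $C^3$. In the coordinates $(s,\sigma,Y)$ and for $Y\le2$,
\begin{equation}\label{Lwall}
L=\pa_s+\Lambda YA_1\pa_x+\widetilde B\pa_Y-\pa_Y^2-\mu^2\pa_x^2,\qquad \pa_x=j^{-1}\pa_\sigma .
\end{equation}

Fix $S\in(1,S_1]$. A hat denotes the Fourier transform in $(s,\sigma)$ of a function restricted to $1\le s\le S$ and extended by zero. The dual variables are $(\lambda,k)\in\R\times\mathbb Z$. Set
$$
K=\Lambda|k|,\qquad m=\big(i\lambda+1+K^{2/3}+\mu^2k^2\big)^{1/2},\qquad n^2=1+\mu|k|+\frac K{|m|^2},\qquad \|h\|_{\cN}=\|n\hat h\|_{L^2}.
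$$
We have
\begin{equation}\label{m}
{\rm Re}\,m\ge|m|/\sqrt2,\qquad |m|\ge\max(1,K^{1/3},\mu|k|),\qquad n\le C\jp k .
\end{equation}
Also $n(\lambda+\lambda',k+k')\le Cn(\lambda,k)(1+|\lambda'|+|k'|)^{3/2}$. A function $a\in C^3([1,S]\times\T)$ has an extension of comparable norm in $H^3(\R\times\T)$. Young's convolution inequality therefore gives
\begin{equation}\label{mult}
\|ah\|_{\cN}\le C\|a\|_{C^3}\|h\|_{\cN}.
\end{equation}

\smallskip
{\bf Step 2. The boundary corrector.} Let $\mathcal M$ be the multiplier in $\sigma$ with symbol $1+K^{2/3}+\mu^2k^2$, and let
$$
H(s,\cdot,Y)=\int_0^{s-1}\frac{Y}{2\sqrt\pi\,r^{3/2}}\,e^{-Y^2/4r}\,e^{-r\mathcal M}h(s-r)\,dr .
$$
Thus $(\pa_s+\mathcal M-\pa_Y^2)H=0$, $H|_{Y=0}=h$ and $H|_{s=1}=0$. By causality, $H$ coincides for $s\le S$ with the inverse Fourier transform of $e^{-mY}\hat h$.

Take a cut-off $\chi(Y)$ equal to $1$ on $[0,1]$ and supported in $[0,2)$. Put
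$$
w_b=\chi H,\qquad \rho=w-w_b,\qquad \Theta=\rho/\widetilde G .
$$
Then $\rho|_{Y=0}=0$ and $\rho(1)=w(1)$. Define
$$
\cH=\sup_S\|h\|_{\cN}+\sup_s\|h(s)\|_{L^2},\qquad
\cE^2=\sup_S\Big(\|\rho(S)\|_*^2+2\int_1^S\!\!\int\widetilde G|\nabla_\mu\Theta|^2\Big),
$$
and $\cS=\cE+\cH+\cF$. The kernel defining $H$ has mass at most $1$. Hence
\begin{equation}\label{wb}
\sup_s\|w_b\|_*\le C\cH,\qquad \sup_s\|w\|_*\le\cE+C\cH .
\end{equation}
By \eqref{ell} and (A3), $\nabla_\mu\varphi$ and $\nabla_\mu^2\varphi$ are then bounded by $C\cS$ in $L^\infty_sL^2$.

Let $|\cdot|_2$ denote the $L^2$ norm over $[1,S]\times\T\times(0,2)$. We have $\|Y^ie^{-mY}\|_{L^2_Y}^2\le C|m|^{-2i-1}$, and by \eqref{m},
$$
K^2|m|^{-5}+K^{4/3}|m|^{-3}\le2K|m|^{-2},\qquad \mu^2k^2|m|^{-1}+\mu^4k^4|m|^{-3}\le2\mu|k| .
$$
Plancherel's theorem gives
$$
|H|_2+|YH_Y|_2+|\mu H_\sigma|_2+|Y\mu^2H_{\sigma\sigma}|_2+|Y\mathcal MH|_2+|Y^2\Lambda H_\sigma|_2\le C\|h\|_{\cN}.
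$$
By \eqref{Lwall},
$$
Lw_b=\chi\big(-\mathcal MH+\Lambda YA_1H_x-\mu^2H_{xx}\big)+\widetilde B(\chi H)_Y-2\chi'H_Y-\chi''H .
$$
Consequently
\begin{equation}\label{Lwb}
|YLw_b|_2\le C\cH .
\end{equation}

Next we estimate the interaction of $w_b$ with the stream function. Taylor's formula gives $|\hat\varphi|\le Y|\hat V|+Y^{3/2}\|\hat\varphi_{YY}\|_{L^2_Y}$. We have $\varphi_x\,dx=\varphi_\sigma\,d\sigma$ and $K|m|^{-5/2}\le K^{1/2}|m|^{-1}$. Thus
\begin{equation}\label{feed}
\begin{aligned}
\Big|\Lambda\int_1^S\!\!\int w_b\varphi_x\,dx\,dY\,ds\Big|
&\le C\sum_k\int K|\hat h|\Big(\frac{|\hat V|}{|m|^2}+\frac{\|\hat\varphi_{YY}\|_{L^2_Y}}{|m|^{5/2}}\Big)d\lambda\\
&\le C\cH\big(\|V\|_{\cN}+\cS\big).
\end{aligned}
\end{equation}

\smallskip
{\bf Step 3. The energy estimate.} We use the classical identity
$$
L\big(\rho^2/\widetilde G\big)+2\widetilde G|\nabla_\mu\Theta|^2=2\Theta L\rho-\Theta^2L\widetilde G,
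$$
together with
\begin{equation}\label{rho}
L\rho+\Lambda\widetilde G\varphi_x=r_0+\nabla_\mu\cdot\mathbf r-Lw_b .
\end{equation}
Multiply the identity by $\chi(Y/Y_0)$, integrate, and let $Y_0\to\infty$. The cut-off errors tend to zero because $|\widetilde B|\le CY$. There is no boundary term because $\rho|_{Y=0}=0$.

Since $P\cK_\mu$ is symmetric and commutes with $\pa_x$, we have $\int w\varphi_x\,dx\,dY=0$. The nonlocal term is therefore
$$
\Lambda\int\Theta\widetilde G\varphi_x=\Lambda\int\rho\varphi_x=-\Lambda\int w_b\varphi_x,
$$
which is controlled by \eqref{feed}. By Hardy's inequality and \eqref{Lwb},
$$
\Big|\int_1^S\!\!\int\Theta Lw_b\Big|\le C|\Theta/Y|_2\,|YLw_b|_2\le C\cE\cH .
$$
After an integration by parts, the terms with $r_0$ and $\mathbf r$ are at most $C\cE\cF$. The same computation shows that $\cE$ is finite. Gronwall's inequality gives
\begin{equation}\label{energy}
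\cE^2\le e^{15c_*}\Big(\|w(1)\|_*^2+C(\cH+\cF)\cS+C\cH\sup_S\|V\|_{\cN}\Big).
\end{equation}

\smallskip
{\bf Step 4. The trace estimate.} We claim that
\begin{equation}\label{trace}
\|V\|_{\cN}\le C\cS .
\end{equation}
For $0<Y<1$, put
$$
F=j^{-1}\big(A_1\rho+\widetilde G\,\varphi/Y\big),\qquad F^0=F|_{Y=0}=j^{-1}\widetilde G|_{Y=0}\,V .
$$
By (A2) and \eqref{mult}, it suffices to bound $\|F^0\|_{\cN}$. Since $\varphi/Y=\int_0^1\varphi_Y(rY)\,dr$, we have $\|\pa_Y(\varphi/Y)\|_{L^2}\le\|\varphi_{YY}\|_{L^2}$. So $\rho$, $\nabla_\mu\rho$, $\varphi/Y$ and $F_Y$ are bounded by $C\cS$ in $L^2([1,S]\times\T\times(0,1))$.

By \eqref{Lwall}, equation \eqref{rho} can be written as
\begin{equation}\label{model}
\pa_s\rho+\Lambda Y\pa_\sigma F=\pa_YF_1+\mu\pa_\sigma F_2+Y^{-1}F_3 .
\end{equation}
Here $F_1=\rho_Y+\mathbf r_2$ and $F_2=j^{-1}(\mu\rho_x+\mathbf r_1)$. The function $F_3$ collects $Y(r_0-Lw_b-\widetilde B\rho_Y)$ and the terms in which $\pa_\sigma$ falls on a coefficient. By \eqref{Lwb}, all three $F_i$ are bounded by $C\cS$ in the same space.

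The usual trace inequality, applied to $j^{-1}\widetilde G|_{Y=0}\,\varphi_Y$, gives
$$
\big\|(1+\mu|k|)^{1/2}\hat F^0\big\|_{L^2}\le C\cS .
$$
It remains to treat the frequencies with $K|m|^{-2}\ge1+\mu|k|$. For each of them we work at the height
$$
c=|m|^2/K .
$$
This height satisfies
$$
c\le1,\qquad \mu|k|\le c^{-1},\qquad |\lambda|\le Kc,\qquad Kc^3\ge1,\qquad n^2\le2c^{-1}.
$$
Let $\rho_k(s,Y)$ be the Fourier coefficients of $\rho$ in $\sigma$. The transform of \eqref{model} is
$$
i\lambda\hat\rho+i\Lambda kY\hat F=\pa_Y\hat F_1+i\mu k\hat F_2+Y^{-1}\hat F_3+e^{-i\lambda}\rho_k(1)-e^{-i\lambda S}\rho_k(S).
$$
Integrate it against $\vartheta(Y/c)$, where $\vartheta\in C_c^\infty(\frac12,1)$ and $\int Y\vartheta\,dY=1$. In the rest of this step, norms are taken in $L^2_Y(0,1)$. For $Y\le c$ we have $|\hat\rho|\le c^{1/2}\|\hat\rho_Y\|$ and $|\hat F-\hat F^0|\le c^{1/2}\|\hat F_Y\|$. Hence
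$$
Kc^2|\hat F^0|\le CKc^{5/2}\big(\|\hat\rho_Y\|+\|\hat F_Y\|\big)+Cc^{-1/2}\sum_i\|\hat F_i\|+Cc^{1/2}\big(\|\rho_k(1)\|+\|\rho_k(S)\|\big).
$$
Divide by $Kc^{5/2}$ and use $Kc^3\ge1$. This gives
$$
n|\hat F^0|\le C\Big(\|\hat\rho_Y\|+\|\hat F_Y\|+\sum_i\|\hat F_i\|\Big)+\frac{CK}{|m|^4}\big(\|\rho_k(1)\|+\|\rho_k(S)\|\big).
$$
Moreover,
$$
\int_\R K^2|m|^{-8}\,d\lambda\le\int_\R\frac{K^2\,d\lambda}{(\lambda^2+K^{4/3})^2}=\frac\pi2 .
$$
Squaring the previous bound, integrating in $\lambda$ and summing in $k$ proves \eqref{trace}.

\smallskip
{\bf Step 5. Conclusion.} We also have $\sup_s\|V\|_{L^2}\le C\cS$, and $\|d\|_{\cN}\le C\cF$ by \eqref{m}. The boundary condition in \eqref{block} and \eqref{trace} give $\cH\le C\eta_0\cS+C\cF$. For small $\eta_0$ it follows that
$$
\cH\le C\eta_0\cE+C\cF .
$$
Inserting this and \eqref{trace} into \eqref{energy}, we obtain
$$
\cE^2\le e^{15c_*}\|w(1)\|_*^2+C\eta_0\cE^2+C\cF(\cE+\cF).
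$$
After decreasing $\eta_0$, this yields $\cE\le\frac32e^{8c_*}\|w(1)\|_*+C\cF$. Now \eqref{goal} follows from \eqref{wb}. \eproof

\section{Construction of the approximate solution}

We use matched asymptotic expansions in powers of $\ell=\e\sqrt t$, and treat $\eta$ as a bounded coefficient. With this choice the remainder vanishes at $t=0$, although the datum is incompatible with \eqref{BC}.

\begin{Proposition}\label{app}
Let $N\ge1$ and $0<\e\le\min(1,b)$. On $(0,T_b]$ there is a field $\bu^a$ satisfying \eqref{BC}, with stream function
\begin{equation}\label{form}
\psi^a=\psi^e+\ell\widetilde\psi+\ell\big(\Psi_0+\ell\widetilde\Psi\big)(t,x,y/\ell),
\end{equation}
where $\widetilde\psi\in\mathcal O$, $\Psi_0,\widetilde\Psi\in\cG$ and $\pa_\xi^2\Psi_0=\eta W$. Its remainder splits as $R=R_1+R_2$ with
\begin{equation}\label{res}
\|\jp yR_1\|_{H^2(\Omega)}\le C\ell^{N+2},\qquad |R_2|\le C\ell^Ne^{-3q/4}.
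\end{equation}
\end{Proposition}

\no{\bf Proof.} We look for $\psi^a=\psi^E+\ell\Psi$ with
$$
\psi^E=\sum_{j=0}^{N+1}\ell^j\psi_j^e(t,x,y),\qquad \Psi=\sum_{j=0}^{N+1}\ell^j\Psi_j(t,x,\xi),\qquad \psi_j^e\in\mathcal O,\quad \Psi_j\in\cG .
$$
Here $\psi_0^e=\psi^e$ vanishes on the wall, and profiles with negative index are zero. Put
$$
\omega_j^e=\Delta\psi_j^e,\qquad U_j=\pa_y\psi_j^e|_{y=0},\qquad w_j=\pa_\xi^2\Psi_j,\qquad \phi_j=\cK_0w_j=\Psi_j-\Psi_j|_{\xi=0}.
$$
A function $w_j\in\cG$ determines $\Psi_j=\int_\xi^\infty(\xi'-\xi)w_j\,d\xi'\in\cG$. We start from $w_0=\eta W$.

\smallskip
{\bf Step 1. Outer profiles.} For $1\le j\le N+1$ we require
\begin{equation}\label{outer}
\left\{\begin{aligned}
&(D+\tfrac j2)\omega_j^e+t\{\psi^e,\omega_j^e\}_y+t\{\psi_j^e,\omega^e\}_y=\Delta\omega_{j-2}^e-t\sum_{0<i<j}\{\psi_i^e,\omega_{j-i}^e\}_y,\\
&\psi_j^e|_{y=0}=-\Psi_{j-1}|_{\xi=0}.
\end{aligned}\right.
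\end{equation}
Write $\psi_j^e$ as the bounded harmonic extension of its boundary value plus the Dirichlet potential of $\omega_j^e$. Then \eqref{outer} is a transport equation for $t^{j/2}\omega_j^e$ along $\bu^e$, perturbed by an operator that is bounded on each space $\jp y^{-1}H^k$. Its source is $O(t^{j/2-1})$ in these spaces. The solution with zero initial value is $O(t^{j/2})$. The derivatives $D^i\omega_j^e$ are then bounded by using the equation. Hence $\psi_j^e\in\mathcal O$.

With $\omega^E=\Delta\psi^E$, the outer remainder
$$
R_1=t\big(\pa_t\omega^E+\{\psi^E,\omega^E\}_y-\e^2\Delta\omega^E\big)
$$
satisfies \eqref{res}.

\smallskip
{\bf Step 2. Inner profiles.} We shall choose $\Psi_{N+1}|_{\xi=0}=0$. Then $\psi^a$ vanishes on the wall, and
$$
\ell^{-1}\psi^a=\ell^{-1}\big(\psi^E-\psi^E|_{y=0}\big)+\sum_j\ell^j\phi_j .
$$
With $\Xi=\Delta_\ell\Psi$, the remainder $R_2=R-R_1$ is given by
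$$
\ell R_2=\big(D-\tfrac12\xi\pa_\xi-\tfrac12-\Delta_\ell\big)\Xi+t\{\ell^{-1}\psi^a,\Xi\}+t\ell\{\Psi,\omega^E\}.
$$
The friction law reads $\ell\omega^E+\Xi=\eta(\pa_y\psi^E+\Psi_\xi)$ on the wall.

Expand the outer profiles by Taylor's formula at $y=0$, and collect the powers of $\ell$. At order zero we find $\eta$ times \eqref{W}. At order $j$, with $1\le j\le N$, we find
\begin{equation}\label{inner}
\left\{\begin{aligned}
&\big(\cL^p+\tfrac{j-1}2\big)w_j+t\eta\{\phi_j,W\}=f_j,\\
&w_j|_{\xi=0}=\eta\,\pa_\xi\phi_j|_{\xi=0}+\eta U_j-\omega_{j-1}^e|_{y=0}-\pa_x^2\Psi_{j-2}|_{\xi=0}.
\end{aligned}\right.
\end{equation}
The source $f_j$ involves only $\psi_0^e,\dots,\psi_j^e$ and $\Psi_0,\dots,\Psi_{j-1}$. Each of its terms has a factor in $\cG$, and the other factors grow at most polynomially in $\xi$. Thus $f_j\in\cG$, and Proposition \ref{pr}(b) provides $w_j\in\cG$. The profiles are constructed in the order
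$$
\psi_0^e\to\Psi_0\to\psi_1^e\to\Psi_1\to\cdots\to\Psi_N\to\psi_{N+1}^e .
$$

\smallskip
{\bf Step 3. The last corrector.} Without $\Psi_{N+1}$, the left side of the friction law exceeds the right side by $\ell^{N+1}d_0$, with $d_0\in\mathcal C$. We remove this defect by taking $\Psi_{N+1}=-\frac12d_0\,\xi^2\chi(\xi)$.

Every term left in $\ell R_2$ is the product of $\ell^{N+1}$, a function in $\cG$ and a function of polynomial growth in $\xi$. This proves \eqref{res}. \eproof

\section{Appendix: the Prandtl equation with the Robin condition}

We need a solution of \eqref{P} that starts from zero thickness and has a quantitative concavity bound. For $W=\pa_zu^p/b$, the problem reads
\begin{equation}\label{W}
\cL^pW=0,\qquad \Phi=\cK_0W,\qquad W|_{\xi=0}=U+\eta\,\Phi_\xi|_{\xi=0},
\end{equation}
where
$$
\cL^p=\cL_0+t\eta\{\Phi,\cdot\},\qquad \cL_0=D-\tfrac12\xi\pa_\xi-\pa_\xi^2+t\{\xi U,\cdot\}.
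$$
Thus $\cL^p$ is the operator \eqref{L} with $\e=0$, $A=U+\eta\Phi_\xi$ and $B=-\xi U_x-\eta\Phi_x$. For $b=0$ the solution is $W^l=\pa_zu^l$.

\begin{Proposition}\label{pr}
Let $T<T_*$. If $\eta_0$ is small enough, then the following statements hold on $(0,T_b]$.

{\rm(a)} Problem \eqref{W} has a solution $W\in\cG$ with $(W-W^l)/\eta\in\cG$, and $g=-W_\xi$ satisfies
\begin{equation}\label{conc}
g\ge c\,e^{-6q/5},\qquad \cL^pg\ge(\tfrac12-Ct)g .
\end{equation}

{\rm(b)} For each constant $\nu\ge0$ and all $f\in\cG$, $d\in\mathcal C$, there is $w\in\cG$ such that
\begin{equation}\label{linP}
(\cL^p+\nu)w+t\eta\{\phi,W\}=f,\qquad \phi=\cK_0w,\qquad w|_{\xi=0}=\eta\,\phi_\xi|_{\xi=0}+d .
\end{equation}
\end{Proposition}

\subsection{The linear layer}

In the variables $(\tau,\sigma)$ of \eqref{flow} and $Z=Jz$, we have $\cL_0=tJ^2(\pa_\tau-\pa_Z^2)$ and $q=Z^2/(4\tau)$. Let $\widetilde U(\tau,\sigma)=U(t,X(t,\sigma))$ and $\zeta=Z/\sqrt\tau=\sqrt\kappa\,\xi$. Then $W^l$ is the double layer heat potential of $\widetilde U$:
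$$
W^l=\frac1{\sqrt\pi}\int_\zeta^\infty e^{-r^2/4}\,\widetilde U\big(\tau(1-\zeta^2/r^2),\sigma\big)\,dr .
$$
Its derivatives with respect to $\tau\pa_\tau$ and $\pa_\sigma$, at fixed $\zeta$, are $O(e^{-q})$. The $\zeta$-derivatives are recovered from the heat equation. Hence $W^l\in\cG$.

Along the wall, $\frac d{dt}U(t,X)=-\pa_xp^e$. Therefore
$$
-\pa_ZW^l|_{Z=0}=\frac{\widetilde U(0,\sigma)}{\sqrt{\pi\tau}}+\int_0^\tau\frac{\pa_\tau\widetilde U(\tau',\sigma)}{\sqrt{\pi(\tau-\tau')}}\,d\tau'=\frac\Gamma{\sqrt{\pi\tau}} .
$$
The function $-\pa_ZW^l$ is the double layer potential of this boundary value. The potential of $(\pi\tau)^{-1/2}$ is $(\pi\tau)^{-1/2}e^{-q}$, and the kernel is positive. So there is $c_0>0$ such that
\begin{equation}\label{gl}
g^l=-\pa_\xi W^l\ge c_0e^{-q}\qquad\text{for }0<t\le T .
\end{equation}

\subsection{Regularization and concavity}

Let $\varrho_n$ be an even nonnegative mollifier supported in $|x|\le1/n$. Let $\chi_0$ be smooth and nondecreasing, with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. Put
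$$
P_n(t)=\chi_0(nt)\,\varrho_n*{}.
$$
The operators $D^iP_n$ are bounded on $L^2(\T)$ and $L^\infty(\T)$, uniformly in $n$.

We regularize \eqref{W} by setting $\Phi=P_n\cK_0W$, with $W=W^l$ for $t\le1/n$. We regularize \eqref{linP} by setting $\phi=P_n\cK_0w$, for data that vanish when $t\le1/n$, and we take $w=0$ for such $t$.

Let $\mathcal T$ be the first order part of $\cL^p$. The first order part of $\cL_0$ is $tJ^2\pa_\tau$, and it maps $q$ to $-q_\xi^2$. If $\Phi_x$ and $\xi\Phi_\xi$ are bounded, it follows that
\begin{equation}\label{eik}
\mathcal Tq=-q_\xi^2+O(\jp\xi),\qquad \cL^pe^{-\theta q}=\big(\theta(1-\theta)q_\xi^2+O(\jp\xi)\big)e^{-\theta q}.
\end{equation}

The regularized problems lose no derivative, since $P_n$ is smoothing in $x$. For a given stream function they are linear Dirichlet problems, parabolic in $\xi$ and of transport type in $x$. The usual contraction argument on short time intervals and parabolic regularity give smooth local solutions. The compatibility conditions hold because $P_n$ and the data of \eqref{linP} vanish to infinite order at $t=1/n$. By \eqref{eik} and comparison, the solutions and their derivatives are $O(e^{-\theta q})$ for every $\theta<1$. They can be continued as long as their seminorms in $\cG$ stay bounded. It remains to find bounds independent of $n$.

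For the nonlinear problem we work on an interval $(0,t_1]\subset(0,T_b]$ on which
\begin{equation}\label{B}
|D^i\pa_x^j\pa_\xi^k(W-W^l)|\le\delta e^{-9q/10}\qquad\text{for }i+j+k\le5 .
\end{equation}

\begin{Lemma}\label{concave}
There are $\delta\in(0,1]$ and $\eta_0>0$ such that \eqref{B} implies \eqref{conc} for all large $n$. In particular, $\cL^p$ and $G=g$ satisfy {\rm(A1)--(A3)} with $M$ independent of $n$ and $b$.
\end{Lemma}

\no{\bf Proof.} Differentiating the equation in $\xi$ gives
\begin{equation}\label{geq}
(\cL^p-Q)g=t\eta\,\Phi_{\xi\xi}W_x,\qquad Q=\tfrac12+tU_x+t\eta\Phi_{x\xi}.
\end{equation}
For large $n$, \eqref{B} gives $|\Phi_{\xi\xi}|=|P_nW|\le Ce^{-4q/5}$. So the right side of \eqref{geq} is bounded by $Ct\eta_0e^{-6q/5}$.

By \eqref{eik} there is $\xi_0$, independent of $\delta,\eta_0\le1$, such that
$$
(\cL^p-Q)e^{-6q/5}\le-e^{-6q/5}\qquad\text{for }\xi\ge\xi_0 .
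$$
Using \eqref{gl}, choose $\delta$ so that $g\ge\frac{c_0}2e^{-q}$ for $\xi\le\xi_0$. For small $\eta_0$, the function $g-\frac{c_0}2e^{-6q/5}$ is a supersolution of $\cL^p-Q$ in $\xi\ge\xi_0$. It is nonnegative at $t=1/n$ and at $\xi=\xi_0$, and it vanishes at infinity. The maximum principle gives the first inequality in \eqref{conc}. The second then follows from \eqref{geq}. \eproof

\subsection{Uniform estimates}

\begin{Lemma}\label{unif}
For small $\eta_0$, the following functions are bounded in $\cG$, uniformly in $n$ and $t_1$.
\begin{itemize}
\item[{\rm(N)}] A solution $w=W$ of the regularized problem \eqref{W} which satisfies \eqref{B}.
\item[{\rm(L)}] A solution $w$ of the regularized problem \eqref{linP}, with $f\in\cG$ and $d\in\mathcal C$. Here $b\ge0$, and the background $W\in\cG$ satisfies \eqref{W}, \eqref{conc} and \eqref{B}.
\end{itemize}
\end{Lemma}

\no{\bf Proof.} In case (N) we put $\nu=0$, $f=0$ and $d=U$. We write
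$$
\pa^\alpha=D^{\alpha_0}\pa_x^{\alpha_1},\qquad w_\alpha=\pa^\alpha w,\qquad |F|_\theta=\|e^{\theta q}F\| .
$$

{\bf Step 1. A Gaussian energy inequality.} For $0<\theta<1$ and $F\in\cG$, with no boundary condition on $F$, we claim that
\begin{equation}\label{gauss}
D|\xi F|_\theta^2+2|\xi F|_\theta^2+c|\xi F_\xi|_\theta^2\le C|(\cL^p+\nu)F|_\theta^2+C\|F\|^2 .
\end{equation}
Let $\varpi=\xi e^{\theta q}$, which vanishes on the wall. Then
$$
\int\varpi^2F\,\cL^pF=\tfrac12D\|\varpi F\|^2+\tfrac14\|\varpi F\|^2+\|(\varpi F)_\xi\|^2-\int\big(\varpi\mathcal T\varpi+\varpi_\xi^2\big)F^2 .
$$
By \eqref{eik},
$$
-\varpi\mathcal T\varpi-\varpi_\xi^2\ge\big(\theta(1-\theta)q_\xi^2-C\jp\xi\big)\varpi^2-e^{2\theta q}\ge(1+c\xi^2)\varpi^2-C .
$$
We also have
$$
\int\varpi^2F(\cL^p+\nu)F\le\|\xi\varpi F\|\,|(\cL^p+\nu)F|_\theta,\qquad
\|\varpi F_\xi\|\le\|(\varpi F)_\xi\|+C\|\xi\varpi F\|+C\|F\| .
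$$
These inequalities prove \eqref{gauss}.

\smallskip
{\bf Step 2. Commutators.} Take $\theta=\frac34$, so that $\|F\|_g\le C|F|_\theta$ by \eqref{conc}. Define
$$
X_m(t)=\sum_{|\alpha|\le m}\sup_{t'\le t}\|w_\alpha(t')\|_g^2,\qquad Z_m(t)=\sum_{|\alpha|\le m}|\xi\pa_\xi w_\alpha(t)|_\theta^2,\qquad Z_{-1}=0 .
$$
We prove by induction that $X_m\le C_m$. In case (N), \eqref{B} gives this for $m\le5$, so there we may assume that $m\ge6$ and $X_{m-1}\le C$.

Put $\phi_\alpha=P_n\cK_0w_\alpha$. We claim that, for $|\alpha|\le m$,
\begin{equation}\label{c1}
(\cL^p+\nu)w_\alpha+t\eta g\,\pa_x\phi_\alpha=\pa^\alpha f+tf_\alpha,\qquad \|f_\alpha\|_g^2\le C(1+X_m+Z_{m-1}),
\end{equation}
and that, for $|\alpha|=k\le m-1$,
\begin{equation}\label{c2}
|(\cL^p+\nu)w_\alpha|_\theta^2\le C\Big(1+X_m+Z_{k-1}+\sum_{|\alpha'|\le k}|w_{\alpha'}|_\theta^2\Big).
\end{equation}
Indeed, apart from the terms kept on the left of \eqref{c1}, the Leibniz rule produces two kinds of terms. Each carries a factor $t$.

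In a term of the first kind, a derivative falls on the drift. It is then bounded by
$$
C|\pa_xw_{\alpha'}|+C|\xi\pa_\xi w_{\alpha'}|,\qquad |\alpha'|<|\alpha|,
$$
which is admissible in both \eqref{c1} and \eqref{c2}.

A term of the second kind is the product of a function bounded by $Ce^{-9q/10}$ and either $(D^iP_n)\cK_0w_{\alpha'}$ or its $\xi$-derivative, with $|\alpha'|\le m$. Since
$$
|\cK_0F|+|\pa_\xi\cK_0F|\le2\int_0^\infty\jp\xi|F|\,d\xi,
$$
its norm $|\cdot|_\theta$ is at most $CX_m^{1/2}$. The term $g\,\pa_x\phi_\alpha$ is itself of this kind when $|\alpha|\le m-1$.

In case (L) this list is complete because $W\in\cG$. In case (N) we must also classify the brackets $\{\pa^{\alpha'}\Phi,\pa^{\alpha''}W\}$ with $|\alpha'|+|\alpha''|\le m$. If $|\alpha'|\le m-3$, then $\pa^{\alpha'}\Phi_\xi$ and $\pa^{\alpha'}\Phi_x/\xi$ are bounded, by $X_{m-1}\le C$ and the Sobolev inequality in $x$. The term is then of the first kind. Otherwise $|\alpha''|\le2$, and \eqref{B} shows that it is of the second kind. The only expression with $m+1$ derivatives on the stream function is the one kept on the left of \eqref{c1}. This proves \eqref{c1} and \eqref{c2}.

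\smallskip
{\bf Step 3. Tangential derivatives.} Apply \eqref{gauss} to $w_\alpha$ for $|\alpha|\le m-1$, and sum with weights $a^{|\alpha|}$, where $a>0$ is small. This absorbs $Z_{k-1}$ in \eqref{c2}. The last sum in \eqref{c2} is absorbed by the inequality $|F|_\theta^2\le a'|\xi F|_\theta^2+C_{a'}\|F\|^2$, with $a'$ small. For $\mathcal Y=\sum_{|\alpha|\le m-1}a^{|\alpha|}|\xi w_\alpha|_\theta^2$ we obtain
$$
\pa_t(t\mathcal Y)+cZ_{m-1}=D\mathcal Y+\mathcal Y+cZ_{m-1}\le C(1+X_m).
$$
Hence
\begin{equation}\label{YZ}
t\mathcal Y(t)+c\int_0^tZ_{m-1}\,dt'\le C\int_0^t(1+X_m)\,dt' .
\end{equation}

On the wall, $w_\alpha=\eta\,\pa_\xi\phi_\alpha+d_\alpha$, where
$$
d_\alpha=\pa^\alpha d+\sum_{i=1}^{\alpha_0}\binom{\alpha_0}i\,D^i(\eta P_n)\,\pa_\xi\cK_0w_{\alpha-(i,0)}\big|_{\xi=0}.
$$
Thus $\|d_\alpha\|_{H^1}\le C+C\sum\|w_{\alpha'}\|_g$, where the sum runs over $|\alpha'|\le m$ and $\alpha_0'<\alpha_0$.

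Apply Proposition \ref{lin} to $t^\nu w_\alpha$, with $\e=0$, $G=g$ and $t_0=1/n$. Do this successively for $\alpha_0=0,1,\dots,m$. By \eqref{c1} and \eqref{YZ},
$$
X_m(t)\le C+C\int_0^t(X_m+Z_{m-1})\,dt'\le C+C\int_0^tX_m\,dt' .
$$
Gronwall's inequality completes the induction. The smallness of $\eta_0$ was used only in Lemma \ref{concave} and Proposition \ref{lin}, so it does not depend on $m$.

\smallskip
{\bf Step 4. Decay and normal derivatives.} All tangential derivatives of the stream functions, and of their first $\xi$-derivatives, are now bounded. Hence \eqref{c2} and \eqref{YZ} hold for every $\theta<1$. It follows that $|w_\alpha|_\theta\le C$ for all $\alpha$ and all $\theta<1$.

The equation expresses $w_{\xi\xi}$ through tangential derivatives, known terms and $(tB-\frac12\xi)w_\xi$. The last term is handled by the interpolation inequality
$$
|\jp\xi F_\xi|_\theta\le a|F_{\xi\xi}|_\theta+C_a|\jp\xi^2F|_\theta .
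$$
Induction on $k$ gives $|\pa_\xi^kw_\alpha|_\theta\le C$ for all $k$, $\alpha$ and $\theta<1$. The Sobolev inequality turns these into the pointwise bounds that define $\cG$. \eproof

\no{\bf Proof of Proposition \ref{pr}.} As long as \eqref{B} holds, the regularized solution $W$ is bounded in $\cG$ by Lemma \ref{unif}(N). The function $w=(W-W^l)/\eta$ vanishes for $t\le1/n$ and satisfies
$$
(\cL_0+\tfrac12)w=-t\{\Phi,W\},\qquad w|_{\xi=0}=\Phi_\xi|_{\xi=0}.
$$
This is \eqref{linP} with $b=0$ and background $W^l$. By Lemma \ref{unif}(L), $w$ is bounded in $\cG$. So \eqref{B} holds with $C\eta_0$ in place of $\delta$. If $C\eta_0\le\delta/2$, a continuity argument extends the solution to $(0,T_b]$.

Let $n\to\infty$. By the Arzel\`a-Ascoli theorem and the uniform Gaussian bounds, a subsequence converges to a solution of \eqref{W}. The bounds in $\cG$, \eqref{conc} and \eqref{B} persist. This proves (a).

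For (b), solve the regularized problem with the data $\chi_0(nt)f$ and $\chi_0(nt)d$. Lemma \ref{unif}(L) allows us to pass to the limit in the same way. \eproof

\end{document}
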